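\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{AssY}{Assumption (Y)}
\newtheorem*{AssR}{Assumption (R)}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
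\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\lec}{\lesssim}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lims}{\stackrel{\mathrm{st}}{\longrightarrow}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title{\bf Efficient Inference under Rough Noise:\\ Sharp Bounds for All Roughness Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider high-frequency observations of an It\^o semimartingale contaminated by rough noise with unknown roughness parameter $H$. We determine the semiparametric efficiency bound for $H$ and the integrated price and noise volatilities, and we construct estimators that attain it. The results hold for every $H\in(0,\frac12)$ and for both fixed and shrinking noise levels. They allow for rough volatility, price jumps and correlation between price and noise. Integrated price volatility can be estimated consistently if and only if $H\geq\frac14$ or the noise shrinks. At $H=\frac14$ with fixed noise, the optimal rate is $\sqrt{\log n}$ and the optimal variance is $\pi^2/4$ times the integrated quarticity of the noise.
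\end{abstract}

\section{Introduction}

Suppose that a signal $X$ is accessible only through the observations $Y_{j/n}$, $j=0,\dots,n$, of
\begin{equation}\label{eq:Y}
Y=X+\eps_nZ,
\end{equation}
where $X$ is an It\^o semimartingale with volatility $\sigma$. The noise $Z$ has its own volatility $\rho$ and behaves at small scales like fractional Brownian motion with index $H<\frac12$. Chong, Delerue and Li \cite{CDL} proposed this \emph{mixed semimartingale} model, with $\eps_n\equiv1$, for asset prices with market microstructure noise. Their main result \cite[Theorem~4.2]{CDL} gives asymptotically mixed normal generalized method of moments (GMM) estimators of $H$, of the integrated noise volatility and, if $H>\frac14$, of the integrated price volatility $C=\int_0^1\sigma_t^2\dd t$. Chong, Delerue and Mies \cite{CDM} extended the theory to correlated price and noise and to $H>\frac12$, and they showed that the rates are minimax optimal.

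These papers leave four questions open.
\begin{enumerate}
\item[(a)] What is the smallest possible asymptotic variance? The lower bounds of \cite{CDM} do not identify the constant.
\item[(b)] What happens at $H=\frac14$? Here $C$ is identifiable by a result of van Zanten \cite{vZ}, but neither paper has a consistent estimator.
\item[(c)] Can $C$ be estimated for all $H$ if the noise shrinks? This is asked in \cite[Section~7]{CDL}.
\item[(d)] Does the limit theory survive rough volatility, as conjectured in \cite[Remark~3.2]{CDL} and \cite[Section~2]{CDM}? Can it accommodate price jumps?
\end{enumerate}
We answer these questions with a single procedure that knows neither $H$ nor $\eps_n$. It is asymptotically mixed normal for every parameter that can be estimated consistently, and its covariance matrix matches a local asymptotic minimax bound. Its variance for $H$ is strictly smaller than that of the GMM estimators in \cite{CDL}, by a factor that is unbounded over volatility paths.

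Sharp results were previously available in parametric Gaussian models. Sabel and Schmidt-Hieber \cite{SS} estimate a scale parameter efficiently when the signal and noise covariances are otherwise known. They also find a phase transition in the Fisher information, with a logarithm at the critical point, of the same type as \eqref{eq:In} below. Local asymptotic normality (LAN) for noisy or mixed fractional Brownian motion with constant coefficients is studied in \cite{ST,CM,CS,CSXZ}; in particular, Chong and Mies \cite{CM} allow for shrinking and dependent noise. For stochastic volatility and \emph{white} noise, efficiency is achieved by weighting blocks of data locally \cite{Reiss,AB,JM}. We borrow this idea and combine it with local Whittle scores \cite{Dahlhaus}, truncation of jumps \cite{Mancini} and Le Cam's one-step method with discretized pilot estimators. The main difficulty is that the information about $C$ may diverge arbitrarily slowly and is then carried by frequencies near zero. At the same time, the weights have to be estimated, and the volatilities are too irregular to be frozen on blocks.

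Section~\ref{sec:model} introduces the model. Section~\ref{sec:clt} states a central limit theorem (CLT) for weighted periodograms. Section~\ref{sec:est} contains the estimators, the main theorem and the lower bound, and Section~\ref{sec:disc} concludes. The proofs are in Appendices~\ref{app:clt}--\ref{app:R}.

\section{Model}\label{sec:model}

We work on a filtered probability space $(\Omega,\cF,(\cF_t),\P)$ with the usual conditions. We write $A\lec B$ if $A\le cB$ for a constant $c$ not depending on $n$ or on the running variables, and $A\asymp B$ if $A\lec B\lec A$. Set $c_h=\Gamma(2h+1)\sin(\pi h)$ and
\[
\alpha=1-2H,\qquad \ka=\ka_n=\eps_n^2n^{\alpha}.
\]
Thus $\ka$ is the order of the noise-to-signal variance ratio of an increment $\Delta_jY=Y_{j/n}-Y_{(j-1)/n}$.

\begin{AssY}
We have \eqref{eq:Y} with
\[
X_t=X_0+\int_0^ta_s\dd s+\int_0^t\sigma_s\dd B_s+J_t,\qquad Z_t=Z_0+\int_0^tg(t-s)\rho_s\dd W_s.
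\]
\begin{enumerate}
\item[(i)] $g(t)=\sqrt{c_H}\,t^{H-1/2}/\Gamma(H+\frac12)+g_0(t)$, where $H\in(0,\frac12)$, $g_0\in C^1([0,\infty))$ and $g_0(0)=0$.
\item[(ii)] $B$ and $W$ are standard $(\cF_t)$-Brownian motions, possibly dependent. The processes $\sigma$ and $\rho$ are predictable and locally bounded, and $\int_0^1a_s^2\dd s<\infty$ almost surely.
\item[(iii)] $J$ is adapted, c\`adl\`ag and equal to the sum of its jumps. For some $r\in(0,1)$, the compensator of $\sum_{s\le t}(|\Delta J_s|^r\wedge1)$ has a locally bounded density.
\item[(iv)] $\eps_n\in(0,1]$, either $\eps_n\equiv1$ or $\eps_n\to0$, and $\ka$ has a limit in $(0,\infty]$.
\end{enumerate}
\end{AssY}

The last condition excludes noise that is too small to make realized variance inconsistent. The spot covariance matrix of $U=(\int\rho\dd W,\int\sigma\dd B)^T$ and the integrated quantities of interest are
\[
\Theta_t=\begin{pmatrix}\rho_t^2&\nu_t\\ \nu_t&\sigma_t^2\end{pmatrix},\qquad
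\Pi=\eps_n^2\int_0^1\rho_t^2\dd t,\quad \Lambda=\eps_n\int_0^1\nu_t\dd t,\quad C=\int_0^1\sigma_t^2\dd t.
\]
We need no regularity of $\sigma^2$. For $\rho^2$ and $\nu$, we need only that Riemann sums be accurate.

\begin{AssR}
There are events $\Omega_l$ with $\P(\Omega_l)\to1$ such that, for each $l$ and for both $F=\rho^2$ and $F=\ka^{-1/2}\nu$,
\begin{equation}\label{eq:R}
\sup_{z\in[0,1]}\max_{i\le n}\E\bigg[\one_{\Omega_l}\bigg|\frac1n\sum_{j=1}^iF_{(j-z)/n}-\int_0^{i/n}F_t\dd t\bigg|\bigg]=o\Big(\frac1{\sqrt n\log n}\Big).
\end{equation}
\end{AssR}

\begin{Proposition}\label{prop:R}
Let $h\in(0,\frac12]$ and let $\wt W$ be any multivariate $(\cF_t)$-Brownian motion. Then \eqref{eq:R} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ is bounded and predictable, $\E|F_t-F_s|\lec(t-s)^h$ and $\E|\E[F_t-F_s\mid\cF_s]|\lec(t-s)^{1/2+h}$ for $s<t$.
\item[(ii)] $F_t=F_0+\int_0^t(t-s)^{h-1/2}(\mu_s\dd s+\wt\sigma_s\dd\wt W_s)$ with bounded predictable $\mu$ and $\wt\sigma$.
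\item[(iii)] $F=\Psi(V^0)$, where $V^0,\dots,V^d$ are predictable vector-valued processes, $d\ge1/(2h)$, and
\[
V^i_t=z^i(t)+\int_0^t(t-s)^{h_i-1/2}\big(\mu^i(V^{i+1}_s)\dd s+\wt\sigma^i(V^{i+1}_s)\dd\wt W_s\big),\qquad i<d.
\]
Here $h_i\in[h,\frac12]$, the functions $\Psi,\mu^i,\wt\sigma^i$ are smooth and bounded together with all derivatives, and the $z^i$ are deterministic and continuous with $|(z^i)'(t)|\lec t^{h-1}$.
\end{enumerate}
\end{Proposition}

Because of the events $\Omega_l$, it suffices that $F$ agree with such processes outside events of arbitrarily small probability. In this way, (i) covers $\rho^2$ under the assumptions of \cite{CDL}, as well as volatility jumps. Case (ii) covers the rough Heston model. Case (iii) covers the rough Bergomi model, nested fractional volatility of volatility and, on taking $V^0=\dots=V^d$, stochastic Volterra equations with smooth coefficients. The index $h$ can be arbitrarily small. If $\eps_n\equiv1$, the condition on $\nu$ already follows from $\E|\nu_t-\nu_s|\lec|t-s|^{1/2}$.

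We now pass to the frequency domain. For a $2\pi$-periodic function, write $\av f=\frac1{2\pi}\int_{-\pi}^\pi f(\la)\dd\la$. Define
\begin{align*}
f_h(\la)&=c_h|1-e^{i\la}|^2\sum_{l\in\Z}|\la+2\pi l|^{-2h-1},\\
f^\times_h(\la)&=2\sqrt{c_h}\cos\big(\tfrac\pi4(1-2h)\big)|1-e^{i\la}|^2\sum_{l\in\Z}|\la+2\pi l|^{-h-3/2}.
\end{align*}
The function $f_h$ is the spectral density of fractional Gaussian noise, normalized by $\av{f_h}=1$. It satisfies $f_h\asymp|\la|^{1-2h}$ on $[-\pi,\pi]$. The cross term $f_h^\times$ is a multiple of $f_{h/2+1/4}$, as observed in \cite{CDM}. Near time $t$, the spectral density of $\sqrt n\Delta_jY$, without jumps, is
\[
p_t=x_t^Tb_H,\qquad b_h=(f_h,f_h^\times,1)^T,\qquad x_t=x(\Theta_t),\qquad x(\Theta)=(\ka\Theta_{11},\sqrt\ka\,\Theta_{12},\Theta_{22})^T.
\]
Finally, let $\ph=1+\ka f_H$, $v=\av{\ph^{-2}}$ and $I_n=nv$. We will see that $I_n$ is the order of the information about $C$. Since $\ph\asymp1+\ka|\la|^\alpha$,
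\begin{equation}\label{eq:In}
I_n\asymp\begin{cases}\eps_n^{-4}n^{4H-1}&\text{if }H>\frac14,\\ \eps_n^{-4}\log(2+n\eps_n^4)&\text{if }H=\frac14,\\ \eps_n^{-2/\alpha}&\text{if }H<\frac14.\end{cases}
\end{equation}
So $I_n\to\infty$, except when $H<\frac14$ and $\eps_n\equiv1$, in which case $I_n\asymp1$.

\section{Central limit theorem for weighted periodograms}\label{sec:clt}

Fix deterministic thresholds $\delta_n\asymp\sqrt{\ka/n}\log n$ and let $\xi_j=\sqrt n\,\Delta_jY\one_{\{|\Delta_jY|\le\delta_n\}}$. If $J=0$, no increment is truncated, with probability tending to one. Given a number $K$ of blocks, put $n_k=[kn/K]$, $t_k=n_k/n$ and
\[
Q_k(w)=\frac1n\bigg\langle w\,\Big|\sum_{n_{k-1}<j\le n_k}e^{ij\la}\xi_j\Big|^2\bigg\rangle,\qquad k=1,\dots,K.
\]
Consider $2\pi$-periodic functions $b$ that are $C^1$ off $2\pi\Z$. They may depend on $n$ and take values in a Hilbert space. We write $b\in S(\cE)$ if $\|b(\la)\|+\|\la b'(\la)\|\lec\cE(\la)$ for $0<|\la|\le\pi$. The relevant envelopes are
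\[
\cE_\beta=\sqrt{\ka/\ph}+\beta/\ph,\qquad 0\le\beta\lec v^{-1/2}.
\]
Since $\ph\lec\ka$ and $\av{1/\ph}\lec1/\ka$, we have $1\lec\cE_\beta$ and $\av{\cE_\beta^2}\lec1$.

\begin{Definition}
An \emph{admissible design} consists of deterministic integers $K=K_n\le\log n$, deterministic even real functions $w(\vt)=w_n(\vt,\cdot)$ indexed by a compact convex subset $\cK$ of a Euclidean space, and $\cK$-valued $\cF_{t_{k-1}}$-measurable variables $\vt^n_k$. We require that, for some $\beta=\beta_n\lec v^{-1/2}$ with $K\beta=o(\sqrt n)$ and uniformly on $\cK$,
\begin{equation}\label{eq:adm}
\ph w(\vt)\in S(\cE_\beta),\qquad \ph|w(\vt)-w(\vt')|\lec|\vt-\vt'|\,\cE_\beta.
\end{equation}
The design \emph{tracks} a predictable $\cK$-valued process $\vt_t$ if $\sum_k\int_{t_{k-1}}^{t_k}|\vt^n_k-\vt_t|\dd t\to0$ in probability. We write $w_k=w(\vt_k^n)$ and
\[
S_{n,k}=\sqrt n\bigg(Q_k(w_k)-\int_{t_{k-1}}^{t_k}\av{w_kp_t}\dd t\bigg),\qquad S_n=\sum_{k=1}^KS_{n,k}.
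\]
\end{Definition}

\begin{Theorem}\label{thm:clt}
Grant Assumptions (Y) and (R).
\begin{enumerate}
\item[(i)] Every admissible design satisfies $\sum_k|S_{n,k}|=O_\P(\sqrt K)$.
\item[(ii)] Take finitely many admissible designs, possibly with different $K$, that have weights $w^i$ and track processes $\vt^i$. Let $\mathbf S_n=(S_n^i)_i$ and $\mathcal C_n^{ij}=2\int_0^1\av{w^i(\vt^i_t)w^j(\vt^j_t)p_t^2}\dd t$. Then, for every vector $z$ and every bounded random variable $\Upsilon$,
\begin{equation}\label{eq:cf}
\E\big[\Upsilon\big(e^{iz^T\mathbf S_n}-e^{-z^T\mathcal C_nz/2}\big)\big]\to0.
\end{equation}
\end{enumerate}
\end{Theorem}

In particular, on any event where $\mathcal C_n\to\mathcal C$ in probability, we have $\mathbf S_n\lims MN(0,\mathcal C)$. This notation means stable convergence in law to a variable that, given $\cF$, is centered normal with covariance $\mathcal C$. The choice $K=1$ and $w=\cos(l\la)/\ka$ gives the following result.

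\begin{Corollary}\label{cor:lags}
Grant Assumptions (Y) and (R) with $\eps_n\equiv1$. Jointly for finitely many lags $l\ge0$, the variables
\[
n^{2H-1/2}\bigg(\frac1n\sum_{j=1}^{n-l}\xi_j\xi_{j+l}-\int_0^1\av{\cos(l\la)p_t}\dd t\bigg)
\]
converge stably to a centered mixed normal vector with covariances $2\av{\cos(l\la)\cos(l'\la)f_H^2}\int_0^1\rho_t^4\dd t$.
\end{Corollary}

Together with Proposition~\ref{prop:R}, this proves the rough volatility conjecture for $H<\frac12$, at a fixed time horizon, in the models listed there. No lower bound on the volatilities is needed.

\begin{Remark}
H\"older continuity of order $\frac12$ cannot replace Assumption (R). Take $\nu=0$. Without (R), the proof of Theorem~\ref{thm:clt} gives Corollary~\ref{cor:lags} for $l=0$ with the additional bias $\sqrt n\int_0^1(\chi(nt)-1)\rho_t^2\dd t$. Here $\chi(u)=\sum_j\psi_H(j-u)^2$, with $\psi_H$ from Appendix~\ref{app:clt}, is $1$-periodic and nonconstant with mean one. Choose $\chi_0(u)=\cos(2\pi ku+c)$ with an integer $k\ge1$ and $\int_0^1\chi\chi_0\ne0$, and let $N_i=2^{2^i}$. The lacunary series $\rho_t^2=2+\sum_{i\ge1}N_i^{-1/2}\chi_0(N_it)$ is $\frac12$-H\"older, and along $n=N_i$ the bias tends to $\int_0^1\chi\chi_0$.
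\end{Remark}

\section{Efficient estimation of roughness and integrated volatilities}\label{sec:est}

We use the parameter and the rate matrices
\[
\theta_n=\Big(H,\int_0^1x_t^T\dd t\Big)^T=(H,\,n^\alpha\Pi,\,n^{\alpha/2}\Lambda,\,C)^T,\qquad N=\diag(\ka,\ka,v^{-1/2}),\qquad D_n=\frac{\diag(1,N)}{\sqrt n}.
\]
The last entry of $D_n$ is $I_n^{-1/2}$. We treat two models at once. In the \emph{general model}, $\nu$ is unknown. In the \emph{uncorrelated model} of \cite{CDL}, it is known that $\nu=0$, and the middle coordinate of $x$, $b_h$ and $N$ is deleted in all statements and proofs.

\subsection{Construction of the estimators}

Let $h\in(0,\frac12)$ and let $x$ belong to the cone $\{x_1>0,\ x_1x_3>x_2^2\}$. With $p=x^Tb_h$ and $\dot p=x^T\partial_hb_h$, define the following functions of $(h,x)$:
\[
\cJ=\Big\langle\frac{b_hb_h^T}{p^2}\Big\rangle,\qquad w^X=\frac{\cJ^{-1}b_h}{p^2},\qquad m=\av{w^X\dot p},\qquad w^H=\frac{\dot p-m^Tb_h}{p^2},\qquad \iota=\av{w^H\dot p}.
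\]
Then $\av{w^Xb_h^T}=\mathrm{Id}$, $\av{w^Hb_h}=0$ and $\iota=\av{(w^Hp)^2}$. Let $\bar\iota$, $\bar m$ and $\overline{\cJ^{-1}}$ be the integrals over $t\in[0,1]$ of $\iota$, $m$ and $\cJ^{-1}$ evaluated at $(H,x_t)$. The efficiency bound will be
\begin{equation}\label{eq:V}
\V_n=\frac2n\left\{\begin{pmatrix}0&0\\0&\overline{\cJ^{-1}}\end{pmatrix}+\frac1{\bar\iota}\begin{pmatrix}1\\-\bar m\end{pmatrix}\begin{pmatrix}1\\-\bar m\end{pmatrix}^T\right\}.
\end{equation}
The estimator is computed in four steps. Quantities that are undefined may be set arbitrarily.

\emph{Step 1 (scale).} Let $\wt\ka$ be the smallest power of $2$ exceeding $1+\sum_j(\Delta_jY)^2$. Truncate at $\delta_n=\sqrt{\wt\ka/n}\log n$.

\emph{Step 2 (pilot for $H$).} This is a change-of-frequency estimator in the spirit of \cite{DMS}. With one block and $F_l=l^{-1}|\sum_{j=1}^le^{ij\la}|^2$, put $d_j=Q_1(F_{2^j}-F_{2^{j+1}})$ and
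\[
T(z)=\sum_{j=0}^1|d_{j+2}-(z+z^2)d_{j+1}+z^3d_j|.
\]
Let $z^*$ be the largest $z\in[0,1]$ with $T(z)\le\wt\ka n^{-1/4}$, and let $\wh z$ minimize $T$ on $[z^*-1/\log n,z^*]$. Let $\wt H$ be the point of $n^{-1/2}\Z\cap(0,\frac12)$ closest to $\frac12+\log_2\wh z$. Set
\[
K^*=\lceil(\log n)^{1/5}\rceil,\qquad \wt K=\big\lceil\big(n\av{(1+\wt\ka f_{\wt H})^{-2}}\big)^{1/4}\big\rceil.
\]

\emph{Step 3 (spot pilots).} Given $K$, put $\wt x_1=(\wt\ka,0,1)^T$ and
\[
\wt x_{k+1}=Q_k\big(w^X(\wt H,\wt x_1)\big)/(t_k-t_{k-1}),\qquad k<K.
\]
If $K>\wt K$, replace the last two coordinates by $(0,1)$. If the result lies outside the cone, replace it by $\wt x_1$.

\emph{Step 4 (update).} Let $w_k^H$ and $w_k^X$ be the weights at $(\wt H,\wt x_k)$. Define $\wh\iota$, $\wh m$ and $\wh\V$ like $\bar\iota$, $\bar m$ and $\V_n$, with $(\wt H,\wt x_k)$ in place of $(H,x_t)$ on $[t_{k-1},t_k)$. Put
\begin{equation}\label{eq:est}
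\wh H=\wt H+\frac1{\wh\iota}\sum_{k=1}^KQ_k(w_k^H),\qquad \wh x=\sum_{k=1}^KQ_k(w_k^X)-(\wh H-\wt H)\wh m.
\end{equation}

Let $\wh\theta_n=(\wh H,\wh x^T)^T$ and $\wh\V_n$ be the output for $K=K^*\wedge\wt K$, and let $\wh C$ be the last coordinate of $\wh\theta_n$. Let $\wh\theta_n^\circ$ and $\wh\V_n^\circ$ be the output for $K=K^*$ with the coordinate for $C$ removed. On other vectors and matrices, the superscript $\circ$ also denotes removal of this coordinate.

\subsection{Asymptotic mixed normality}

The following is our main result.

\begin{Theorem}\label{thm:main}
Grant Assumptions (Y) and (R), and suppose that $\inf_{t\le1}\det\Theta_t>0$ almost surely. Then $D_n^{-1}\V_nD_n^{-1}$ converges almost surely to a positive definite matrix $\V$, and the following statements hold.
\begin{enumerate}
\item[(i)] If $H\ge\frac14$ or $\eps_n\to0$, then
\[
D_n^{-1}(\wh\theta_n-\theta_n)\lims MN(0,\V),\qquad D_n^{-1}\wh\V_nD_n^{-1}\stackrel{\P}{\longrightarrow}\V.
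\]
\item[(ii)] In all cases, the same two statements hold for $(\wh\theta^\circ_n,\theta_n^\circ,D_n^\circ,\wh\V^\circ_n,\V^\circ)$.
\item[(iii)] In the situation of (i), the common coordinates of $\wh\theta_n$ and $\wh\theta_n^\circ$ differ by $D_n^\circ\,o_\P(1)$.
\end{enumerate}
\end{Theorem}

One can therefore always report $(\wh\theta_n^\circ,\wh C)$ without knowing the regime. Studentizing with the estimated variances gives confidence intervals that involve neither $\eps_n$ nor $D_n$. The estimator $\wh\Pi=n^{2\wh H-1}\wh x_1$ satisfies
\[
\wh\Pi/\Pi-1=2(\wh H-H)\log n+\big(\wh x_1/(n^\alpha\Pi)-1\big)+o_\P(n^{-1/2}),
\]
which explains the nondiagonal rate matrix in \cite{CDL}. Similarly, $\Lambda$ is estimated by $n^{\wh H-1/2}\wh x_2$.

If $\ka\to\infty$, the limits are explicit. Let $\var$ and $\cov$ refer to the probability measure $\av\cdot$. Put $L=\partial_H\log f_H$ and
\[
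\iota_H=\begin{cases}\var(L)&\text{if }H\le\frac14,\\ \var(L-\mu_H/f_H)&\text{if }H>\frac14,\end{cases}\qquad\text{where}\quad\mu_H=\frac{\cov(L,1/f_H)}{\var(1/f_H)}.
\]

\begin{Corollary}\label{cor:expl}
Consider the uncorrelated model under the assumptions of Theorem~\ref{thm:main}, with $\ka\to\infty$. The first coordinate of $\wh\theta_n^\circ$ satisfies $\sqrt n(\wh H-H)\lims N(0,2/\iota_H)$. Moreover,
\begin{align*}
\frac{n^{2H-1/2}}{\eps_n^2}(\wh C-C)&\lims MN\bigg(0,\frac{2\int_0^1\rho_t^4\dd t}{\var(1/f_H)}+\frac{2\mu_H^2}{\iota_H}\Big(\int_0^1\rho_t^2\dd t\Big)^2\bigg)&&\text{if }H>\tfrac14,\\
\frac{\sqrt{\log(n\eps_n^4)}}{\eps_n^2}(\wh C-C)&\lims MN\bigg(0,\frac{\pi^2}4\int_0^1\rho_t^4\dd t\bigg)&&\text{if }H=\tfrac14,\\
\eps_n^{-1/\alpha}(\wh C-C)&\lims MN\bigg(0,\frac{2\pi c_H^{1/\alpha}\int_0^1|\sigma_t|^{4-2/\alpha}|\rho_t|^{2/\alpha}\dd t}{\Gamma(1+1/\alpha)\Gamma(2-1/\alpha)}\bigg)&&\text{if }H<\tfrac14,\ \eps_n\to0.
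\end{align*}
The statement about $\wh C$ at $H=\frac14$ also holds in the general model.
\end{Corollary}

\begin{Remark}
The GMM estimators of $H$ in \cite[Theorem~4.2]{CDL} have asymptotic variance
\[
2\av{w^2f_H^2}\int_0^1\rho_t^4\dd t\Big/\Big(\int_0^1\rho_t^2\dd t\Big)^2.
\]
Here $w$ is a trigonometric polynomial with $\av{wf_H}=0$, $\av{wf_HL}=1$ and, if $H>\frac14$, $\av w=0$. The Cauchy--Schwarz inequality gives $\av{w^2f_H^2}\ge1/\iota_H$. Equality would force $wf_H$ to be unbounded, so the inequality is strict. Hence $2/\iota_H$ is strictly smaller for every number of lags and every weight matrix. The ratio of the variances exceeds $\int\rho^4/(\int\rho^2)^2$, which can be arbitrarily large.
\end{Remark}

\subsection{The lower bound}

As in the white noise theory \cite{Reiss}, we formulate the bound at deterministic volatility paths. Let $a=J=g_0=X_0=Z_0=0$, and let $\Theta$ be deterministic, continuous and positive definite and satisfy (R). Consider $\eta=(\eta_0,\vec\eta\,)$ with $\eta_0\in\R$ and $\vec\eta=(\eta_1,\eta_2,\eta_3)^T\in C^1([0,1];\R^3)$. If $I_n$ is bounded, we require $\eta_3=0$. The law of the observations is determined by $H$ and the path $x$. Let $\P_n^\eta$ be this law, and $\theta_n^\eta$ the parameter, when they are replaced by
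\[
H+\eta_0/\sqrt n\qquad\text{and}\qquad x_t+N\vec\eta(t)/\sqrt n.
\]

\begin{Theorem}\label{thm:lb}
\begin{enumerate}
\item[(i)] Suppose that $H\ge\frac14$ or $\eps_n\to0$. For all estimators $T_n$ and every loss function $\mathfrak l\ge0$ with closed, convex and symmetric sublevel sets,
\[
\sup_{G\text{ finite}}\liminf_{n\to\infty}\max_{\eta\in G}\E_n^\eta\big[\mathfrak l\big(D_n^{-1}(T_n-\theta_n^\eta)\big)\big]\ge\E[\mathfrak l(N(0,\V))].
\]
Under each $\P_n^\eta$, the law of $D_n^{-1}(\wh\theta_n-\theta_n^\eta)$ converges to $N(0,\V)$. In particular, $\wh\theta_n$ attains the bound for bounded continuous $\mathfrak l$.
\item[(ii)] In all cases, the same statements hold for $(\wh\theta_n^\circ,\theta_n^\circ,D_n^\circ,\V^\circ)$.
\item[(iii)] If $H<\frac14$ and $\eps_n\equiv1$, no estimator of $C$ is consistent at both $\Theta$ and $\Theta+\diag(0,1)$.
\end{enumerate}
\end{Theorem}

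Part (iii) is included to complete the picture. For mixed fractional Brownian motion, it follows from \cite{vZ}.

\section{Conclusion and future directions}\label{sec:disc}

Locally weighted periodograms attain the efficiency bound in the rough noise model for every $H\in(0,\frac12)$. The single quantity $I_n$ decides whether integrated volatility can be estimated and at which rate.

Several extensions are not covered. Our efficiency results need a nondegenerate spot covariance matrix, although Corollary~\ref{cor:lags} does not. We have worked at a fixed time horizon and have not treated $H\ge\frac12$, the regime $\ka\to0$, jumps of infinite variation, irregular sampling or rounding. The block numbers were chosen to work in all regimes at once, and their choice in finite samples remains to be studied.

\appendix

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

Write $\cE=\cE_\beta$ and $\ell=\sqrt\ka+\beta$. Since $\ka\le n^\alpha$ and $K\le\log n$,
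\begin{equation}\label{eq:ell}
\cE\le\ell\ph^{-1/2}\le\ell,\qquad \av{\cE^2}\lec1,\qquad K\ell=o(\sqrt n).
\end{equation}

\subsection{Estimates for fractional kernels}

Let $\psi_h(y)=\sqrt{c_h}\,(y_+^{h-1/2}-(y-1)_+^{h-1/2})/\Gamma(h+\frac12)$, where $y_+^c=0$ for $y\le0$. In particular, $\psi_{1/2}=\one_{(0,1]}$. We use the Zak transform $\ga_h$ and two row vectors:
\[
\ga_h(\la,u)=\sum_{j\in\Z}e^{ij\la}\psi_h(j-u),\qquad \psi=(\sqrt\ka\,\psi_H,\psi_{1/2}),\qquad \ga=(\sqrt\ka\,\ga_H,\ga_{1/2}).
\]
Since $\ga_h(\la,u+1)=e^{i\la}\ga_h(\la,u)$, we may regard $\ga_h$ as a function of $\la$ with values in $L^2[-1,0)$. On this interval, $\ga_{1/2}=1$. Let $\omega$ be the $1$-periodic function equal to $|u|^{-\alpha}$ on $[-1,0)$, and let $A_k=[n_{k-1},n_k)$.

\begin{Lemma}\label{lem:ker}
\begin{enumerate}
\item[(i)] We have $|\ga(\la,u)|^2\lec\ph(\la)\omega(u)$ and $\ga\in S(\sqrt\ph)$. Uniformly for $h$ near $H$, $\partial_h\ga_h$ and $\partial_h^2\ga_h$ belong to $S(1)$.
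\item[(ii)] We have $\int_{-1}^0|\ga_h|^2\dd u=f_h$ and $2\operatorname{Re}\int_{-1}^0\ga_h\dd u=f_h^\times$. For symmetric $\Theta$ and square-integrable $z$,
\begin{equation}\label{eq:pars}
\int_{-1}^0\ga\Theta\ga^*\dd u=x(\Theta)^Tb_H,\qquad \int_\R|\av{z\ga(\cdot,u)}|^2\dd u=\av{|z|^2\ph}.
\end{equation}
\item[(iii)] We have $\sum_{n_{k-1}<j\le n_k}e^{ij\la}\psi(j-u)=\one_{A_k}(u)\ga(\la,u)+e_k(\la,u)$, where $e_k=0$ for $u\ge n_k$ and
\begin{equation}\label{eq:edge}
\Big\langle\frac\cE\ph\int_\R\big(|e_k|^2+|e_k||\ga|\big)\dd u\Big\rangle\lec\ell,\qquad \Big\langle\frac{\cE^2}\ph\int_\R|e_k|^2\dd u\Big\rangle\lec\ell^2.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\varsigma=\frac12-h$. From $y^{-\varsigma}=\Gamma(\varsigma)^{-1}\int_0^\infty t^{\varsigma-1}e^{-yt}\dd t$ we obtain, for $u\in[-1,0)$,
\[
\ga_h(\la,u)=\frac{\sqrt{c_h}}{\Gamma(1-\varsigma)\Gamma(\varsigma)}\int_0^\infty t^{\varsigma-1}e^{-|u|t}\,\frac{1-e^{i\la}}{1-e^{i\la-t}}\dd t.
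\]
The last fraction and its image under $\la\partial_\la$ are $O(|\la|/(|\la|+t)+|\la|)$. Hence
\[
|\ga_h|+|\la\partial_\la\ga_h|\lec|\la|^\varsigma+|\la||u|^{-\varsigma}\lec|\la/u|^\varsigma.
\]
Derivatives in $h$ produce powers of $\log t$. These are absorbed by changing $\varsigma$ slightly within $(0,\frac12)$.

(ii) For $y\in\la+2\pi\Z$,
\[
\int_{-1}^0\ga_h(\la,u)e^{-iyu}\dd u=\int_\R e^{iyt}\psi_h(t)\dd t=\sqrt{c_h}\,(1-e^{i\la})(-iy)^{-h-1/2}.
\]
Parseval's identity in $u$ gives the first three formulas. For the last one, sum over integer shifts of $u$ and apply Parseval's identity in $\la$.

(iii) We have $e_k=e^{(n_{k-1})}-e^{(n_k)}$, where $e^{(l)}=\one_{\{u<l\}}\sum_{j>l}e^{ij\la}\psi(j-u)$. The second component of $e^{(l)}$ vanishes. For $y=l-u>0$, the numbers $-\psi_H(j+y)$, $j\ge1$, are positive and decreasing, and their sum telescopes. The triangle inequality and summation by parts therefore give
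\[
|e^{(l)}(\la,u)|\lec\sqrt\ka\,y^{-\alpha/2}\min\big(1,1/(y|\la|)\big).
\]
It follows that $\int|e_k|^2\dd u\lec\ka|\la|^{\alpha-1}$ and $\int|e_k||\ga|\dd u\lec\sqrt{\ka\ph}\,|\la|^{\alpha/2-1}$. Now use $\cE\le\ell\ph^{-1/2}$ and substitute $t=\sqrt\ka|\la|^{\alpha/2}$. The first expression in \eqref{eq:edge} is at most a constant times $\ell\int_0^\infty\{t(1+t^2)^{-3/2}+(1+t^2)^{-1}\}\dd t$. The second bound follows from the first because $\cE\le\ell$.
\end{proof}

\begin{Lemma}\label{lem:loc}
If $b\in S(\cE)$ has Fourier coefficients $\wh b(l)$, then $\sum_l\min(1,|l|K/n)\|\wh b(l)\|^2\to0$. The convergence is uniform over $b$ with a common constant in the definition of $S(\cE)$.
\end{Lemma}

\begin{proof}
Fix $M>0$. Let $\chi$ be the piecewise linear cutoff that equals $1$ for $|\la|\le MK/n$ and $0$ for $|\la|\ge2MK/n$. By \eqref{eq:ell}, $\av{\|\chi b\|^2}\lec MK\ell^2/n\to0$. The function $(1-\chi)b$ has $L^2$-norm $O(1)$, and its derivative has $L^2$-norm $O(n/(MK))$. By the Cauchy--Schwarz inequality, it contributes $O(1/M)$ to the sum. Now let $M\to\infty$.
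\end{proof}

\subsection{Overview of the proof}

Lemma~\ref{lem:alias} below is proved directly for the original coefficients. In all other steps we localize, so that $\Theta$ and the density in (Y)(iii) are bounded. By the stochastic Fubini theorem, $g_0$ contributes a drift $\eps_na'$, where $a'_t=\int_0^tg_0'(t-s)\rho_s\dd W_s$. Let $\bar U_u=\sqrt n\,U_{u/n}$, whose bracket is $\Theta_{u/n}\dd u$. Then
\[
\xi_j=\int_0^n\psi(j-u)\dd\bar U_u+\sqrt n\int_{(j-1)/n}^{j/n}(a_t+\eps_na_t')\dd t+\zeta_j,
\]
where $\zeta_j=\xi_j-\sqrt n\Delta_j(Y-J)$. Accordingly, the Fourier sum over the $k$th block equals
\[
G_k+\wh e_k+\wh a_k+\wh\zeta_k,\qquad G_k=\int_{A_k}\ga\dd\bar U,\qquad \wh e_k=\int_0^{n_k}e_k\dd\bar U,
\]
where $\wh a_k$ and $\wh\zeta_k$ are the Fourier sums of the last two terms of $\xi_j$.

\begin{Lemma}\label{lem:rem}
The variables $R_k=nQ_k(w_k)-\av{w_k|G_k|^2}$ satisfy $\sum_k|R_k|=O_\P(\sqrt n)$ and $\sum_kR_k=o_\P(\sqrt n)$.
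\end{Lemma}

Introduce the real $2\times2$ kernel $q_w(u',u)=\av{w\ga(\cdot,u')^*\ga(\cdot,u)}$. Since $w_k$ is known at the start of the block, It\^o's formula gives
\[
\av{w_k|G_k|^2}=\int_{A_k}\tr\big(q_{w_k}(u,u)\Theta_{u/n}\big)\dd u+M_k,\qquad M_k=2\int_{A_k}\Big(\int_{n_{k-1}}^{u'}q_{w_k}(u',u)\dd\bar U_u\Big)^T\dd\bar U_{u'}.
\]

\begin{Lemma}\label{lem:alias}
We have $\sum_k\big|\int_{A_k}\tr(q_{w_k}(u,u)\Theta_{u/n})\dd u-n\int_{t_{k-1}}^{t_k}\av{w_kp_t}\dd t\big|=o_\P(\sqrt n)$.
\end{Lemma}

\begin{Lemma}\label{lem:mart}
We have $\E M_k^2\lec n/K$, and \eqref{eq:cf} holds when each $S_n$ is replaced by $n^{-1/2}\sum_kM_k$.
\end{Lemma}

These three lemmas imply both parts of Theorem~\ref{thm:clt}.

\subsection{Details of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
Let $\bar w=\cE/\ph$, so that $|w_k|\lec\bar w$. For each of $y_k=\wh e_k,\wh a_k,\wh\zeta_k$, we have to control the square term $\av{\bar w|y_k|^2}$ and the cross term $\av{w_kG_k\overline{y_k}}$.

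\emph{Edges.} By \eqref{eq:edge}, $\E\av{\bar w|\wh e_k|^2}\lec\ell$. Split $\wh e_k=y'+y''$ into the integrals over $[0,n_{k-1})$ and $A_k$. Both $w_k$ and $y'$ are $\cF_{t_{k-1}}$-measurable. So the cross term with $y'$ is a stochastic integral over $A_k$. By \eqref{eq:pars} and \eqref{eq:edge}, its second moment is $\lec\E\av{\bar w^2\ph|y'|^2}\lec\ell^2$.

For $y''$, integration by parts yields two iterated integrals and a bracket term. By \eqref{eq:pars}, the kernels of the iterated integrals have squared $L^2$-norm $\lec\av{\bar w^2\ph\int|e_k|^2\dd u}\lec\ell^2$. The bracket term is $\lec\av{\bar w\int|e_k||\ga|\dd u}\lec\ell$. The absolute values of all edge terms thus sum to $O_\P(K\ell)=o_\P(\sqrt n)$.

\emph{Drift.} By linearity, it suffices to treat one random element $a$ of $L^2[0,1]$. We have $\sum_k\av{|\wh a_k|^2}\le\|a\|_2^2$, so the square terms sum to $O_\P(\ell)$. Next,
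\[
\sum_k|\av{w_kG_k\overline{\wh a_k}}|\lec\|a\|_2\Big(\sum_k\av{\bar w^2|G_k|^2}\Big)^{1/2}=\|a\|_2\,O_\P(\sqrt n).
\]
Hence the random linear functionals $a\mapsto n^{-1/2}\sum_k\av{w_kG_k\overline{\wh a_k}}$ on $L^2[0,1]$ have tight norms. At a deterministic $a$, the value is a stochastic integral with second moment $\lec\ell^2\|a\|_2^2/n\to0$. A random $a$ can be approximated in probability by random elements with finitely many values. So the functionals tend to zero at a random $a$ as well.

\emph{Jumps.} The martingales $\int_0^\cdot\psi(j-u)\dd\bar U_u$ have brackets $O(\ka)$. The exponential martingale inequality gives $\max_j|\Delta_j(Y-J)|=O_\P(\sqrt{\ka\log n/n})$, which is below $\delta_n/2$ with probability tending to one. On this event,
\[
|\zeta_j|\le z_j:=\sqrt n\,(|\Delta_jJ|\wedge2\delta_n).
\]
Subadditivity of $y\mapsto y^r\wedge1$ and (Y)(iii) show that $\E[z_j^i\mid\cF_{(j-1)/n}]\lec n^{i/2-1}\delta_n^{i-r}$ for $i=1,2$. Note that $\delta_n\lec n^{-H}\log n$.

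The stochastic integrals $\av{w_ke^{-ij\la}G_k}$ have brackets $\lec\av{\bar w^2\ph}\lec1$, so their maximum is $O_\P(\sqrt{\log n})$. The absolute values of the cross terms therefore sum to $O_\P(\sqrt{n\log n}\,\delta_n^{1-r})=o_\P(\sqrt n)$.

For the square terms, recall that fractional Gaussian noise with $H<\frac12$ is negatively correlated and $f_H(0)=0$. So $1-f_H$ has nonnegative Fourier coefficients with sum one. By the binomial series, all negative powers of $\ph=1+\ka-\ka(1-f_H)$ have nonnegative Fourier coefficients, and hence so does $\bar w$. The coefficients of $\bar w$ sum to $\bar w(0)=\ell$, and the zeroth one is $\av{\bar w}\lec\sqrt v\lec\ka^{-1/2}$. Separating diagonal from off-diagonal pairs, we bound the sum of the square terms, on the event above, by a variable with expectation
\[
\lec\ka^{-1/2}n\delta_n^{2-r}+\ell\delta_n^{2-2r}\lec\sqrt n\,\delta_n^{1-r}\log n+\ell=o(\sqrt n).\qedhere
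\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alias}]
The function $q_{w_k}(u,u)$ is $1$-periodic, and $\int_{-1}^0\tr(q_{w_k}(u,u)\Theta_t)\dd u=\av{w_kp_t}$ by \eqref{eq:pars}. Its $(2,2)$ entry is constant and causes no error. By Lemma~\ref{lem:ker}(i), its $(1,1)$ entry is $O(\omega(u))$, and its off-diagonal entries are $\lec\av{\cE\ph^{-1/2}}\omega(u)\lec\ka^{-1/2}\omega(u)$. These bounds are deterministic. For any $1$-periodic $\chi$,
\[
\frac1n\int_{A_k}\Big(\chi(u)-\int_0^1\chi\Big)F_{u/n}\dd u=\int_0^1\chi(-z)\bigg(\frac1n\sum_{n_{k-1}<j\le n_k}F_{(j-z)/n}-\int_{t_{k-1}}^{t_k}F_t\dd t\bigg)\dd z.
\]
The claim follows from \eqref{eq:R} and $K\le\log n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
By \eqref{eq:pars} and Lemma~\ref{lem:ker}(i),
\begin{equation}\label{eq:marg}
\int_\R|q_w(u',u)|^2\dd u'\lec\av{w^2\ph^2}\,\omega(u),
\end{equation}
and likewise with the variables exchanged. This gives $\E M_k^2\lec n/K$. We prove the second claim in three steps.

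\emph{Removing the blocks.} For a predictable $\cK$-valued process $\vt$, define
\[
\mathcal N_n(\vt)=\frac2{\sqrt n}\int_0^n\Big(\int_0^{u'}q_{w(\vt_{u/n})}(u',u)\dd\bar U_u\Big)^T\dd\bar U_{u'}.
\]
The restriction of $q_w(\cdot+l,\cdot)$ to $[-1,0)^2$ is the $l$th Fourier coefficient of $w\ga^*\ga\in S(\cE)$, viewed as a function with values in $L^2([-1,0)^2)$. Lemma~\ref{lem:loc} therefore gives
\begin{equation}\label{eq:off}
\frac1n\sum_k\int_{A_k}\int_{\R\setminus A_k}|q_{w_k}(u',u)|^2\dd u'\dd u\to0,
\end{equation}
uniformly in the values of the $\vt_k^n$. Thus $n^{-1/2}\sum_kM_k-\mathcal N_n(\vt^n)\to0$ in $L^2$, where $\vt^n$ is the step process with values $\vt^n_k$. By \eqref{eq:adm} and \eqref{eq:marg},
\begin{equation}\label{eq:lip}
\E|\mathcal N_n(\vt)-\mathcal N_n(\vt')|^2\lec\E\int_0^1|\vt_t-\vt_t'|^2\omega(nt)\dd t.
\end{equation}
The functions $\omega(n\,\cdot)$ are uniformly integrable on $[0,1]$. So we may replace $\vt^n$ by the tracked process. The result no longer involves $K$ and is linear in $w$. By stacking the processes $\vt^i$, we reduce \eqref{eq:cf} to the case of a single $\mathcal N_n(\vt)$.

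\emph{Reduction to simple coefficients.} After extending the space if necessary, write $U=\int\Xi\dd\mathbf B$, where $\Xi=\Theta^{1/2}$ and $\mathbf B$ is a planar Brownian motion. By \eqref{eq:lip}, we can replace $\vt$ by a simple predictable process with finitely many values, with an $L^2$-error that is arbitrarily small uniformly in $n$. Fix this process. Then $\int|q_{w(\vt_{u/n})}(u',u)|^2\dd u\lec\omega(u')$.

Next, replace $\Xi$ by a bounded simple predictable process $\Xi'$ with finitely many values. By \eqref{eq:marg} and the H\"older and Burkholder--Davis--Gundy inequalities, the squared $L^2$-error is $\lec\int_0^1\E[|\Xi_t-\Xi'_t|^4]^{1/2}\omega(nt)\dd t$. This too can be made small uniformly in $n$. The corresponding changes in $\mathcal C_n$ are uniformly small in $L^1$, because $\av{w(\vt)^2(x(\Theta)^Tb_H)^2}$ is Lipschitz in $(\vt,\Theta)$ on bounded sets, uniformly in $n$.

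\emph{The Gaussian case.} Now $\vt$ and $\Xi$ are constant on each interval $I$ of a fixed partition of $[0,1]$. As in \eqref{eq:off}, pairs $(u,u')$ from different intervals can be dropped; by \eqref{eq:marg}, rounding the endpoints to the grid has a negligible effect. What remains is a finite sum of indicators, not depending on $n$, multiplied by double Wiener integrals. Their kernels are deterministic and equal to $n^{-1/2}\Xi^Tq_{w(\vt)}\Xi$ on $(nI)^2$.

On the whole line, $\Xi^Tq_w\Xi$ acts in the frequency domain through the rank-one operator $w\,\Xi^T\ga^*\ga\,\Xi$. By \eqref{eq:pars}, its norm is $|w|p$ with $p=x(\Xi\Xi^T)^Tb_H$. Hence the kernels have operator norm $O(\ell/\sqrt n)\to0$. By Lemma~\ref{lem:loc}, the double integrals have variance $2|I|\av{w^2p^2}+o(1)$.

Pass to a subsequence along which their joint covariance matrix converges. Each linear combination has the form $\sum_i\mu_i(z_i^2-1)$ with independent standard normal $z_i$ and $\max_i|\mu_i|\to0$. So the limit is jointly normal, and different intervals give independent components. Projecting the kernels off a fixed finite-dimensional subspace of $L^2([0,1];\R^2)$ changes them by $o(1)$ in Hilbert--Schmidt norm. The limit is therefore independent of any finite family of Wiener integrals. Such families generate $\sigma(\mathbf B)$, and we may replace $\Upsilon$ times the indicators by its conditional expectation given $\mathbf B$. Thus the convergence is stable, with a limit independent of $\cF$. This proves \eqref{eq:cf} along the subsequence, and hence along the whole sequence.
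\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:expl}}\label{app:main}

Fix $M>1$ and let $\cK$ consist of the symmetric matrices with eigenvalues in $[1/M,M]$. In the uncorrelated model, we keep only the diagonal ones. Let $h=H+O(n^{-1/2})$ be deterministic. At $(h,x(\Theta))$ with $\Theta\in\cK$, define the normalized scores $s_0=\dot p/p$ and $s=(s_1,s_2,s_3)^T=Nb_h/p$. With $\wt\cJ=\av{ss^T}=N\cJ N$ and $\wt m=N^{-1}m=\wt\cJ^{-1}\av{ss_0}$, the normalized weights are
\begin{equation}\label{eq:wt}
\wt w=\begin{pmatrix}w^H\\N^{-1}w^X\end{pmatrix}=\frac1p\begin{pmatrix}s_0-\wt m^Ts\\ \wt\cJ^{-1}s\end{pmatrix}.
\end{equation}
Put $\tau=v^{-1/2}\av{\cE_0/\ph}$.

\begin{Lemma}\label{lem:score}
The following statements hold uniformly on $\cK$.
\begin{enumerate}
\item[(i)] The Gram matrix $(\av{s_is_j})_{i,j=0}^3$ converges to a continuous positive definite matrix $\mathcal G(\Theta)$ that does not depend on the sequence $h$.
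\item[(ii)] The components of $\wt w$ satisfy \eqref{eq:adm} with $\vt=\Theta$ and $\beta=v^{-1/2}$. Replacing $h$ by $H$ changes $\ph\wt w$ and $\dot p/\ph$ by $o(1)$ in $L^2$.
\item[(iii)] Suppose that $H\le\frac14$ and $\ka\to\infty$. Then $\tau\to0$ and $\mathcal G_{i3}=0$ for $i\le2$. The components of $\wt w^\circ$ satisfy \eqref{eq:adm} with $\beta=\tau v^{-1/2}$. The functions $\ph\wt w^\circ$ and $\dot p/\ph$ converge in $L^2$. Their limits and $\mathcal G^\circ$ depend on $\Theta$ only through $\Theta_{11}$. If $H<\frac14$, then $\tau\lec\ka^{-c}$ for some $c>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:ker}, $\sqrt\ka(\ga_h-\ga_H)\in S(\sqrt{\ka/n})$, and $\ka/n\to0$. Together with Lemma~\ref{lem:ker}(ii), this gives
\begin{equation}\label{eq:pb}
p\asymp\ph,\qquad p,\ \ka f_h\in S(\ph),\qquad \dot p,\ \ka f_h^\times\in S(\sqrt{\ka\ph}),\qquad |\partial_hb_h|+|\partial_h^2b_h|\lec1.
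\end{equation}
Hence $s_0,s_1,s_2\in S(\cE_0)$ and $s_3\in S(v^{-1/2}/\ph)$. Their derivatives in $\Theta$ are bounded by the same envelopes. Their derivatives in $h$ are bounded by $\sqrt\ka$ times these envelopes. For (i), it therefore suffices to take $h=H$ and to prove convergence for each fixed $\Theta$.

As $\la\to0$, the functions $1$, $\partial_Hf_H^\times$, $f_H^\times$, $\partial_Hf_H$ and $f_H$ have the distinct orders $1$, $|\la|^{\alpha/2}|\log|\la||$, $|\la|^{\alpha/2}$, $|\la|^\alpha|\log|\la||$ and $|\la|^\alpha$. So they are linearly independent. If $\ka$ has a finite limit, (i) follows by dominated convergence.

Now let $\ka\to\infty$. Since $\cE_0\lec|\la|^{-\alpha/2}$, dominated convergence gives
\begin{equation}\label{eq:slim}
(s_0,s_1,s_2)\to\big(L,\ 1/\Theta_{11},\ f_H^\times/(\Theta_{11}f_H)\big)\qquad\text{in }L^2.
\end{equation}
If $H>\frac14$, then $1/f_H\in L^2$, $\ka^2v\to\av{f_H^{-2}}$ and $\ka/p\to1/(\Theta_{11}f_H)$ in $L^2$. Again (i) follows from linear independence.

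If $H<\frac14$, the substitution $\la=(c_H\ka)^{-1/\alpha}y$ and dominated convergence yield
\begin{equation}\label{eq:low}
\av{p^{-2}}\sim\frac{(c_H\ka)^{-1/\alpha}}\pi\int_0^\infty\big(\Theta_{22}+2\cos(\tfrac{\pi\alpha}4)\Theta_{12}y^{\alpha/2}+\Theta_{11}y^\alpha\big)^{-2}\dd y.
\end{equation}
If $H=\frac14$, the frequencies outside $R\ka^{-2}\le|\la|\le1/R$ contribute $O(\ka^{-2})$ for fixed $R$. Inside this range, $p/(c_H\ka\Theta_{11}|\la|^{1/2})$ is uniformly close to one when $R$ is large. Thus
\begin{equation}\label{eq:crit}
\av{p^{-2}}\sim\frac{\log\ka^2}{\pi(c_H\ka\Theta_{11})^2}.
\end{equation}
The case $\Theta=\mathrm{Id}$ gives $v$. So for $H\le\frac14$, $\av{s_3^2}=\av{p^{-2}}/v$ has a positive limit and $\ka^2v\to\infty$. Split the integral defining $\tau$ at $|\la|=\delta$ and use the Cauchy--Schwarz inequality on the inner part. This gives
\[
\tau\lec\delta^H+(\ka^2v)^{-1/2}\delta^{-3\alpha/2}.
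\]
Hence $\tau\to0$. If $H<\frac14$, then $\ka^2v\asymp\ka^{2-1/\alpha}$, and taking $\delta$ to be a small negative power of $\ka$ shows that $\tau\lec\ka^{-c}$. Since $|\av{s_is_3}|\lec\tau$ for $i\le2$, the proof of (i) is complete.

Part (ii) follows from (i), \eqref{eq:wt} and the envelope bounds. For (iii), the entries $\av{s_is_3}$ with $i\le2$ and their derivatives in $\Theta$ are $O(\tau)$. By Cramer's rule, the same is true of the coefficients of $s_3$ in $p\wt w^\circ$. This gives \eqref{eq:adm} with the smaller $\beta$. The limits follow from \eqref{eq:slim} and the bounded convergence $\ph/p\to1/\Theta_{11}$.
\end{proof}

\begin{Lemma}\label{lem:pilot}
The sequences $\wt\ka/\ka$, $\ka/\wt\ka$ and $\sqrt n(\wt H-H)$ are tight.
\end{Lemma}

\begin{proof}
Theorem~\ref{thm:clt}, applied to $Y-J$ with $w=1/\ka$, shows that
\[
\sum_j(\Delta_j(Y-J))^2=\int_0^1\av{p_t}\dd t+O_\P(\ka/\sqrt n).
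\]
Pathwise, the integral is of exact order $\av\ph=1+\ka$. Adding $J$ changes the square root of the left-hand side by at most $\sum_{s\le1}|\Delta J_s|<\infty$. This proves the claims about $\wt\ka$. Being a power of $2$, $\wt\ka$ equals one of finitely many deterministic sequences of order $\ka$, with probability arbitrarily close to one. We may therefore treat it, and $\delta_n$, as deterministic.

By self-similarity, $\av{F_lf_h}=l^{2h-1}$. With $y=2^{H-1/2}$, Theorem~\ref{thm:clt} thus gives
\[
d_j=P'y^j+Py^{2j}+O_\P(\ka/\sqrt n),\qquad P=(1-y^2)\ka\int_0^1\rho_t^2\dd t,
\]
for some $P'$ not depending on $j$. The two expressions in $T(z)$ annihilate the sequences $z^j$ and $z^{2j}$. Hence $T(y)=O_\P(\ka/\sqrt n)$. Subtracting $y$ times the first expression from the second eliminates $P'$. So, uniformly for $|z|\le1$,
\[
T(z)\ge Py(1-y)\,|y^2-z|\,|y^2-z^2|-O_\P(\ka/\sqrt n).
\]
With probability tending to one, we obtain $z^*\ge y$ and then $z^*-y=O_\P(n^{-1/4})$. The interval $[z^*-1/\log n,z^*]$ then contains $y$ and stays away from $y^2$ and $-y$. Now $T(\wh z)\le T(y)$ implies $\wh z-y=O_\P(n^{-1/2})$.
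\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convergence of $D_n^{-1}\V_nD_n^{-1}$ and the positive definiteness of its limit follow from \eqref{eq:V} and Lemma~\ref{lem:score}(i).

\emph{Reductions.} By Lemma~\ref{lem:pilot} and the discretization, $(\wt H,\wt\ka)$ equals one of finitely many deterministic sequences with probability arbitrarily close to one. So it suffices to treat deterministic $\wt H=h=H+O(n^{-1/2})$ and $\wt\ka\asymp\ka$, provided we show that all such choices give asymptotically equivalent estimators. Then $\wt K$ is deterministic and $\wt K^4\asymp I_n$. In each situation covered by the theorem, $K\to\infty$. After passing to subsequences, there are two cases.

In \emph{Case 1}, $K\le\wt K$. Then $Kv^{-1/2}/\sqrt n=K/\sqrt{I_n}\lec1/K\to0$, so all components of $\wt w$ are admissible.

In \emph{Case 2}, $K=K^*>\wt K$. This occurs only for $\wh\theta_n^\circ$, so here we discard the last coordinate of all weights and estimators. We have $I_n\lec(\log n)^{4/5}$. As $I_n$ decreases in $\eps_n$, \eqref{eq:In} gives $I_n\gtrsim\log n$ whenever $H\ge\frac14$. Hence $H<\frac14$ and $\ka^{1/\alpha}\asymp n/I_n$. By Lemma~\ref{lem:score}(iii), $\tau$ decays like a power of $n$. Therefore $K\tau/\sqrt{I_n}\to0$, and $\wt w^\circ$ is admissible.

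\emph{Centering.} Write $\dot p_t=x_t^T\partial_hb_h$. By \eqref{eq:pb}, $p_t=x_t^Tb_h+(H-h)\dot p_t+O_\P(\ka/n)$ uniformly in $t$ and $\la$. Moreover, $\ka\av{|\wt w|}\lec\sqrt\ka\av{\cE_\beta\cE_0}\lec\sqrt\ka=o(\sqrt n)$. The orthogonality relations for $w^H$ and $w^X$ now give
\begin{equation}\label{eq:cent}
\av{\wt wp_t}=\begin{pmatrix}0\\N^{-1}x_t\end{pmatrix}+(H-h)\av{\wt w\dot p_t}+o_\P(n^{-1/2}),\qquad \av{\wt w\dot p_t}=O_\P(1).
\end{equation}
This holds uniformly in $t$ and in the point of $\cK$ at which $\wt w$ is evaluated.

\emph{Spot pilots.} For large $M$, the deterministic vector $\wt x_1$ belongs to $x(\cK)$. By Theorem~\ref{thm:clt}(i) and \eqref{eq:cent}, the pilots satisfy, before the replacements in Step~3,
\[
\max_{k<K}\bigg|N^{-1}\bigg(\wt x_{k+1}-\frac1{t_k-t_{k-1}}\int_{t_{k-1}}^{t_k}x_t\dd t\bigg)\bigg|=O_\P\big(K^{3/2}/\sqrt n\big).
\]
In terms of $\Theta_{11}$, $\Theta_{12}$ and, in Case~1, $\Theta_{22}$, the errors are of order $K^{3/2}$ times $n^{-1/2}$, $\sqrt{\ka/n}$ and $I_n^{-1/2}$. All of them tend to zero.

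Put $\vt_t=\Theta_t$ in Case~1 and $\vt_t=\diag(\rho_t^2,1)$ in Case~2. The matrices $\vt^n_k$ defined by $x(\vt_k^n)=\wt x_k$, $k\ge2$, are then uniformly close to the averages of $\vt$ over the preceding blocks. Such lagged averages converge in $L^1[0,1]$ for every bounded measurable path: this is clear for continuous paths, and the averaging operators are uniformly bounded on $L^1$. Also, $\vt_k^n$ is $\cF_{t_{k-1}}$-measurable.

After projecting $\vt^n_k$ and $\vt_t$ onto $\cK$, we thus have admissible designs that track a predictable process. Let $\Omega'_M$ be the event that all eigenvalues of all $\Theta_t$ lie in $[2/M,M/2]$. On $\Omega'_M$, the projections and the cone correction are inactive with probability tending to one. Since $\P(\Omega'_M)\to1$ as $M\to\infty$, we may argue on this event.

\emph{Linearization.} By Lemma~\ref{lem:score}, the functions $\ph\wt w$ and $\dot p/\ph$ at $(h,\wt x_k)$ differ from their values at $(H,x_t)$ by $o_\P(1)$ in $L^2(\mathrm dt\,\mathrm d\la)$. Therefore both $\sum_k\int_{t_{k-1}}^{t_k}\av{\wt w_k\dot p_t}\dd t$ and $(\wh\iota,N^{-1}\wh m)$ equal $(\bar\iota,N^{-1}\bar m)+o_\P(1)$. The same lemma gives the consistency of the variance estimators. Let $(S_n^H,S_n^X)$ be the statistics $S_n$ for the weights $\wt w_k$. Inserting \eqref{eq:cent} into \eqref{eq:est}, we find
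\begin{equation}\label{eq:lin}
\sqrt n(\wh H-H)=\frac{S_n^H}{\bar\iota}+o_\P(1),\qquad \sqrt nN^{-1}\Big(\wh x-\int_0^1x_t\dd t\Big)=S_n^X-N^{-1}\bar m\,\frac{S_n^H}{\bar\iota}+o_\P(1).
\end{equation}
At $(H,x_t)$, we have $\av{\wt w\wt w^Tp_t^2}=\diag(\iota,\wt\cJ^{-1})$. Theorem~\ref{thm:clt}(ii) now gives the stated stable limits.

Finally, compare two choices of $(h,\wt\ka,K)$. By Lemma~\ref{lem:rem}, the threshold affects $S_n$ only by $o_\P(1)$ for given weights. Both sets of weights approach the same weights $\wt w(H,x_t)$ in the sense above. By Theorem~\ref{thm:clt}(ii), applied jointly, the differences of the statistics $S_n$ have limiting variance zero. This proves the required equivalence and also (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expl}]
The number $\iota$ is the squared $L^2$-distance of $s_0$ from the span of the other scores. By \eqref{eq:slim} and the discussion following it, $\iota\to\iota_H$. If $H>\frac14$, regressing $L$ on $1/\rho_t^2$ and $1/(\rho_t^2f_H)$ gives $\ka^{-2}(\cJ^{-1})_{33}\to\rho_t^4/\var(1/f_H)$ and $m_3/\ka\to\mu_H\rho_t^2$. Insert these limits into \eqref{eq:V}.

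If $H\le\frac14$, Lemma~\ref{lem:score}(iii) shows that, in either model, the last diagonal entry of $\V_n$ is asymptotic to $\frac2n\int_0^1\av{p_t^{-2}}^{-1}\dd t$. Now use \eqref{eq:crit} with $c_{1/4}^2=\pi/8$, or \eqref{eq:low} with $\int_0^\infty(1+y^\alpha)^{-2}\dd y=\Gamma(1+1/\alpha)\Gamma(2-1/\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

In this appendix, $\xi=(\sqrt n\Delta_jY)_{j\le n}$ is not truncated. Take $\beta=v^{-1/2}$ if $I_n\to\infty$ and $\beta=0$ otherwise. Choose $K\to\infty$ so slowly that $K\le\log n$ and \eqref{eq:ell} holds.

\subsection{Operator estimates}

Identify $L^2(\R)$ with $\ell^2(\Z;L^2[-1,0))$ through the cells $[j-1,j)$. For a symbol $b(\la)$ with values in Hilbert--Schmidt operators, let $\cL(b)$ be the associated Fourier multiplier on sequences. We regard $\ga(\la)$ as a linear functional on $L^2([-1,0);\mathbb C^2)$. Then $\cL(\ga)$ maps a function $y$ to $(\int\psi(j-u)y(u)\dd u)_j$, and $\Phi:=\cL(\ga)\cL(\ga)^*=\cL(\ph)$.

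Let $P_k$ be the projection onto the $k$th block and $P=\sum_kP_k$. A continuous function $\chi$ on $[0,1]$ acts by multiplication with $\chi(u/n)\one_{[0,n)}(u)$, and we write $\chi_k=\chi(t_{k-1})$. In this notation, the covariance matrix of $\xi$ under $\P_n^0$ is $\Sigma=P\cL(\ga)\Theta\cL(\ga)^*P$.

\begin{Lemma}\label{lem:hardy}
We have $P\Phi P\lec\Sigma$ as quadratic forms on $\R^n$.
\end{Lemma}

\begin{proof}
Since $\Theta$ is uniformly positive definite, it suffices to show that $\int_{-\infty}^0y^2\lec\int_0^\infty y^2$ for all $y(u)=\sum_{j=1}^nz_j\psi_H(j-u)$. With $\varsigma=\alpha/2$, such a $y$ is a linear combination of the functions $(j-u)_+^{-\varsigma}-(-u)_+^{-\varsigma}$. For $t>0$, the substitution $u/(j-u)\mapsto u$ gives
\[
\int_0^j\Big(\frac u{j-u}\Big)^\varsigma\frac{\mathrm du}{u+t}=\frac\pi{\sin\pi\varsigma}\Big(1-\Big(\frac t{j+t}\Big)^\varsigma\Big).
\]
By linearity, $y(-t)=-\frac{\sin\pi\varsigma}\pi\int_0^\infty\frac{(u/t)^\varsigma}{u+t}y(u)\dd u$. A nonnegative kernel $k(t,u)$ that is homogeneous of degree $-1$ is bounded on $L^2(0,\infty)$ if $\int_0^\infty k(1,u)u^{-1/2}\dd u<\infty$ \cite[Theorem~319]{HLP}. This condition holds because $\varsigma<\frac12$.
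\end{proof}

Write $T\approx T'$ if $\|T-T'\|_{\HS}=o(\sqrt n)$. For symbols $b_k\in S(\cE)$ with a common constant, put $\Op(b_k)=\sum_kP_k\cL(b_k)P_k$. We have
\[
\|P_k\cL(b_k)\|_{\HS}^2=|A_k|\av{\|b_k\|^2},\qquad \|P_k\cL(b_k)(1-P_k)\|_{\HS}^2=\sum_l\min(|l|,|A_k|)\|\wh b_k(l)\|^2.
\]
So Lemma~\ref{lem:loc} shows that
\begin{equation}\label{eq:op1}
\sum_kP_k\cL(b_k)\approx\Op(b_k)\approx\sum_k\cL(b_k)P_k,\qquad \|\Op(b_k)\|_{\HS}^2=\sum_k|A_k|\av{\|b_k\|^2}+o(n).
\end{equation}
The operator $\chi-\sum_k\chi_kP_k$ has norm $o(1)$ and is supported on the range of $P$. Multipliers with symbols in $S(1)$ are uniformly bounded. Applying \eqref{eq:op1} to a symbol and then to its product with $b$, we obtain, for $b\in S(1)$ and $b'\in S(\cE)$,
\begin{equation}\label{eq:op2}
\cL(b)\chi\Op(b_k)\approx\Op(b\chi_kb_k),\qquad \cL(b)\chi\cL(b')\approx\Op(b\chi_kb').
\end{equation}
The relations with the factors in reverse order follow by taking adjoints.

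\subsection{Local asymptotic normality}

Evaluate the scores at $(H,x_t)$ and put $w_t^\eta=(\eta_0s_0+\vec\eta(t)^Ts)/p_t$. The weights $w_k=w^\eta_{t_{k-1}}$ form an admissible design that tracks $(\Theta_t,\vec\eta(t))$. Denote its statistic by $S_n^\eta$. Let $\|\eta\|^2=\frac12\int_0^1\eta(t)^T\mathcal G(\Theta_t)\eta(t)\dd t$.

\begin{Lemma}\label{lem:lan}
Under $\P_n^0$, we have $\log(\mathrm d\P_n^\eta/\mathrm d\P_n^0)=\frac12S_n^\eta-\frac12\|\eta\|^2+o_\P(1)$. The variable $\frac12S_n^\eta$ is linear in $\eta$ and converges in law to $N(0,\|\eta\|^2)$.
\end{Lemma}

\begin{proof}
The second statement follows from Theorem~\ref{thm:clt} and Lemma~\ref{lem:score}(i). Let $\cW=\Op(w_k)$, so that $\xi^T\cW\xi=n\sum_kQ_k(w_k)$, and abbreviate $p_k=x(\Theta_k)^Tb_H$. Expand the kernel of $\cL(\ga)^*\cW\cL(\ga)$ using Lemma~\ref{lem:ker}(iii). By \eqref{eq:pars} and \eqref{eq:edge}, the terms containing $e_k$ have Hilbert--Schmidt norm $O(\ell)$ per block. Hence
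\begin{equation}\label{eq:GWG}
\cL(\ga)^*\cW\cL(\ga)\approx\Op(w_k\ga^*\ga).
\end{equation}
Put $y=\ga/\sqrt\ph\in S(1)$. Since $\ga\Theta_k\ga^*=p_k$ as an operator product, \eqref{eq:op2} yields
\begin{equation}\label{eq:side1}
\cL(y)\Theta\cL(\ga)^*\cW\cL(\ga)\Theta\cL(y)^*\approx\Op(w_kp_k^2/\ph).
\end{equation}

Under $\P_n^\eta$, the covariance matrix of $\xi$ is $\Sigma'=P\cL(\ga')\Theta'\cL(\ga')^*P$, where
\[
\ga'=(\sqrt\ka\,\ga_{H'},\ga_{1/2}),\qquad H'=H+\frac{\eta_0}{\sqrt n},\qquad \sqrt n(\Theta'-\Theta)=\begin{pmatrix}\eta_1&\sqrt\ka\,\eta_2\\ \sqrt\ka\,\eta_2&v^{-1/2}\eta_3\end{pmatrix}.
\]
Let $y'=(y'_1,y'_2)=\ga'/\sqrt\ph$ and $\dot y=\sqrt n(y'-y)$. By Lemma~\ref{lem:ker}(i), $y'\in S(1)$, while $\dot y$ and $\sqrt\ka\,y_2'$ belong to $S(\cE_0)$. We have
\begin{multline}\label{eq:diff}
\sqrt n\big(\cL(y')\Theta'\cL(y')^*-\cL(y)\Theta\cL(y)^*\big)\\
=\cL(\dot y)\Theta\cL(y')^*+\cL(y)\Theta\cL(\dot y)^*+\cL(y')\sqrt n(\Theta'-\Theta)\cL(y')^*.
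\end{multline}
Rule \eqref{eq:op2} applies to every term on the right except the one containing $\eta_3$.

That term is $\cL(\sqrt b)E\cL(\sqrt b)$, where $b=v^{-1/2}/\ph\in S(\cE)$ and $E$ is the diagonal operator of cell averages of $\eta_3$. In the frequency domain, $E$ has a kernel of the form $\wh E(\la-\la')$. The inequality $|\sqrt{b(\la)b(\la')}-b(\la')|\le|b(\la)-b(\la')|$ therefore gives
\[
\|\cL(\sqrt b)E\cL(\sqrt b)-E\cL(b)\|_{\HS}\le\|\cL(b)E-E\cL(b)\|_{\HS}.
\]
By \eqref{eq:op1}, both $\cL(b)E$ and $E\cL(b)$ are $\approx\Op(\eta_{3,k}b)$. So the same is true of the term under consideration.

Altogether, \eqref{eq:diff} is $\approx\Op(\sqrt n(p_k'-p_k)/\ph)$ with $p_k'=x(\Theta'_k)^Tb_{H'}$. By \eqref{eq:pb}, this symbol equals $w_kp_k^2/\ph+O(\sqrt{\ka/n}\,\cE_0)$. Comparing with \eqref{eq:side1}, we find
\[
\sqrt n(\Sigma'-\Sigma)-\Sigma\cW\Sigma=P\Phi^{1/2}T\Phi^{1/2}P\qquad\text{with }T\approx0.
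\]
By Lemma~\ref{lem:hardy}, $\Sigma^{-1/2}P\Phi^{1/2}$ is uniformly bounded. Therefore, in Hilbert--Schmidt norm,
\[
\mathcal M:=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}=n^{-1/2}\Sigma^{1/2}\cW\Sigma^{1/2}+o(1).
\]

The matrix $\Sigma^{1/2}\cW\Sigma^{1/2}$ has the same nonzero eigenvalues as
\[
\Theta^{1/2}\cL(\ga)^*\cW\cL(\ga)\Theta^{1/2}\approx\Op\big(w_k\Theta_k^{1/2}\ga^*\ga\,\Theta_k^{1/2}\big).
\]
The last symbol has rank one and norm $|w_k|p_k\lec\ell$. Hence $\|\mathcal M\|_{\mathrm{op}}\to0$ and, by \eqref{eq:op1}, $\|\mathcal M\|_{\HS}^2\to2\|\eta\|^2$. With the standard normal vector $z=\Sigma^{-1/2}\xi$, expanding the Gaussian likelihood in the eigenvalues of $\mathcal M$ gives
\[
\log\frac{\mathrm d\P_n^\eta}{\mathrm d\P_n^0}=\frac{z^T\mathcal Mz-\tr\mathcal M}2-\frac{\|\mathcal M\|_{\HS}^2}4+o_\P(1)=\frac{S_n^\eta-\E S_n^\eta}2-\frac{\|\eta\|^2}2+o_\P(1).
\]
Finally, $\E S_n^\eta\to0$, because $S_n^\eta$ has bounded variance and a centered limit law.
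\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We use the local asymptotic minimax theorem \cite[Theorem~3.11.5]{vdVW}. It applies to a LAN family indexed by a linear subspace of a Hilbert space, when the rescaled parameter converges to a continuous linear map $\dot\theta(\eta)$. The lower bound is $\E[\mathfrak l(\mathcal Z)]$, where $\mathcal Z$ is centered normal and the variance of $z^T\mathcal Z$ is the squared norm of the functional $z^T\dot\theta$.

Here $\dot\theta(\eta)=D_n^{-1}(\theta_n^\eta-\theta_n)=(\eta_0,\int\vec\eta\,)$. For the rest of the proof, $\iota$, $\wt m$ and $\wt\cJ$ denote their limits at $\Theta_t$, and integrals are over $t\in[0,1]$. Completing the square gives
\[
\|\eta\|^2=\frac12\int\Big(\eta_0^2\iota+(\vec\eta+\eta_0\wt m)^T\wt\cJ(\vec\eta+\eta_0\wt m)\Big).
\]
So the functional $\eta\mapsto z_0\eta_0+z^T\int\vec\eta$ has squared norm
\[
\frac{2(z_0-z^T\int\wt m)^2}{\int\iota}+2z^T\Big(\int\wt\cJ^{-1}\Big)z,
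\]
which is the quadratic form of $\V$. If $I_n$ is bounded, then $\eta_3=0$. In that case $\mathcal G$ is block diagonal by Lemma~\ref{lem:score}(iii), and the same computation gives $\V^\circ$. This proves the lower bounds in (i) and (ii).

By Theorem~\ref{thm:clt}(ii), $(S_n^H,S_n^X,\frac12S_n^\eta)$ is asymptotically normal. The limiting covariances of $S_n^H$ and $S_n^X$ with $\frac12S_n^\eta$ are $\eta_0\int\iota$ and $\int(\vec\eta+\eta_0\wt m)$. By \eqref{eq:lin}, the limiting covariance of $D_n^{-1}(\wh\theta_n-\theta_n)$ with the log-likelihood ratio is therefore $\dot\theta(\eta)$. Le Cam's third lemma gives the limit law under $\P_n^\eta$. The argument for $\wh\theta_n^\circ$ is the same.

For (iii), adding one to $\sigma^2$ changes $\Sigma$ to $\Sigma+P$. By Lemma~\ref{lem:hardy}, the Kullback--Leibler divergence of the new law from the old one is at most
\[
\tfrac14\|\Sigma^{-1}\|_{\HS}^2\lec\|\Phi^{-1/2}P\Phi^{-1/2}\|_{\HS}^2=\|P\Phi^{-1}P\|_{\HS}^2\le nv=I_n.
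\]
Since $I_n$ is bounded, no test separates the two laws consistently, although their values of $C$ differ by one.
\end{proof}

\section{Proof of Proposition~\ref{prop:R}}\label{app:R}

Let $D_j=\int_{(j-1)/n}^{j/n}(F_{(j-z)/n}-F_t)\dd t$. All bounds below are uniform in $z$ and in the number of summands.

In case (i), the conditional means $\E[D_j\mid\cF_{(j-1)/n}]$ sum to $O(n^{-1/2-h})$ in $L^1$. The remaining martingale has second moment $O(n^{-1-h})$. This proves \eqref{eq:R}.

In cases (ii) and (iii), It\^o's isometry gives $\|F_t-F_s\|_2\lec(t-s)^h$. We claim that, with $c=1/(2-h)>\frac12$,
\begin{equation}\label{eq:cond}
\|\E[F_t-F_s\mid\cF_u]\|_2\lec(t-s)(t-u)^{h-1}+(t-s)^c,\qquad u\le s<t.
\end{equation}
We first deduce \eqref{eq:R} by a mixingale argument as in \cite{McLeish}. For $0\le l\le j$, the two bounds imply
\[
\|\E[D_j\mid\cF_{l/n}]\|_2\lec n^{-1-h}(j-l+1)^{h-1}+n^{-1-c}.
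\]
Let $D_j^i=\E[D_j\mid\cF_{(j+1-2^i)_+/n}]$. The differences $D_j^i-D_j^{i+1}$ vanish if $2^i>j$, and they are orthogonal for indices $j$ that are at least $2^i$ apart. Telescoping in $i$, we obtain
\[
\Big\|\sum_jD_j\Big\|_2\lec\sum_{i:\,2^i\le n}\sqrt{n2^i}\big(n^{-1-h}2^{i(h-1)}+n^{-1-c}\big)+\sum_j\|\E[D_j\mid\cF_0]\|_2\lec n^{-1/2-h}\log n+n^{-c}.
\]
This proves \eqref{eq:R}.

It remains to verify \eqref{eq:cond}. In case (ii), the drift part is H\"older continuous of order $h+\frac12\ge c$. The $t$-derivative of $\int_0^u(t-y)^{h-1/2}\wt\sigma_y\dd\wt W_y$ is $O((t-u)^{h-1})$ in $L^2$. Since $\int_s^t(y-u)^{h-1}\dd y\le h^{-1}(t-s)(t-u)^{h-1}$, the claim follows.

In case (iii), we iterate It\^o's formula, a device also used for rough volatility in \cite{CHLRS}. For $u\le t$, let $V_u^i(t)$ be the expression defining $V_t^i$ with the integral stopped at $u$. It is a semimartingale in $u$, and $\|\partial_tV_u^i(t)\|_2\lec(t-u)^{h-1}$.

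Let $k<d$ and $t=y_0>\dots>y_k>u$. Consider a smooth function, bounded with all derivatives, of the variables $(V^i_{y_k}(y_l))_{i,l\le k}$. By It\^o's formula on $[u,y_k]$, its $\cF_u$-conditional expectation equals the same function of $(V_u^i(y_l))_{i,l\le k}$ plus finitely many integrals over $y_{k+1}\in(u,y_k)$. Each integrand is a product of one or two factors $(y_l-y_{k+1})^{h_i-1/2}$ and the conditional expectation of a function of the same kind with $k+1$ in place of $k$. The product of these factors is at most $(y_k-y_{k+1})^{2h-1}$.

Start from $\Psi(V^0_t)$ and iterate $d$ times. The remainder is $O((t-u)^{2hd})=O(t-u)$. After the substitution $y_l=u+(t-u)\upsilon_l$, each of the other terms has the form
\[
(t-u)^q\int_{1=\upsilon_0>\dots>\upsilon_k>0}\chi(\upsilon)\,\Psi_k\Big(\big(V_u^i(u+(t-u)\upsilon_l)\big)_{i,l\le k}\Big)\dd\upsilon.
\]
Here $\chi$ is integrable, $\Psi_k$ is bounded with bounded derivatives, and either $q=0$ or $q\ge2h$. The $t$-derivative of $V_u^i(u+(t-u)\upsilon_l)$ is $O(\upsilon_l^h(t-u)^{h-1})$ in $L^2$. Thus each term has a $t$-derivative of order $(t-u)^{h-1}$, and
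\[
\|\E[F_t-F_s\mid\cF_u]\|_2\lec(t-s)(t-u)^{h-1}+(t-u).
\]
If $t-u\le(t-s)^c$, this implies \eqref{eq:cond}. Otherwise, increase $u$ to $t-(t-s)^c\le s$, which can only increase the left-hand side. Since $1+c(h-1)=c$, the resulting bound is of order $(t-s)^c$. \qed

\end{document}
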